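\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newcommand{\step}[2]{\smallskip\noindent{\bf\underline{Step #1:} #2.}}

\begin{document}

\title[Local regularity uniformly in the viscosity]{Viscosity-independent local regularity for the Navier-Stokes equations and finite speed of boundary layer separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We determine which Lebesgue bounds on the velocity make regularity for the Navier-Stokes equations a local property, uniformly in the viscosity $\nu$. Suppose that the initial vorticity is smooth in a ball $B_R$ and that
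$$\int_0^T\|u(\cdot,t)\|_{L^\infty(B_R)}\,dt\leq \ep_0R,$$
where $\ep_0$ depends only on the dimension. We show that the vorticity and all its derivatives stay bounded in $B_{R/2}$ for a short time. Neither the time nor the bounds depend on $\nu$, and nothing is assumed about the pressure or about the flow outside the ball. The statement is false if $L^\infty$ is replaced by $L^p$ with $p<\infty$. We then study the inviscid limit in the presence of no-slip walls or vortex sheets. If the velocities are bounded by $M$, then for a short time, and outside a layer of width $O(Mt)$, there is no anomalous dissipation and every weak limit is a strong limit and a spatially smooth Euler flow.

\vspace{0.3cm}

\section{Introduction}

We study the Navier-Stokes equations
\begin{equation}\label{e.nse}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
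in a subset of $\R^d$, $d\geq2$, when the viscosity $\nu>0$ is small. The vorticity $\omega_{ij}:=\partial_iu_j-\partial_ju_i$ satisfies
\begin{equation}\label{e.vort}
\partial_t\omega_{ij}-\nu\Delta\omega_{ij}=-\partial_i(u_l\omega_{lj})+\partial_j(u_l\omega_{li}),\qquad \Delta u_j=\partial_i\omega_{ij}.
\end{equation}

For smooth data and in the absence of boundaries, solutions of \eqref{e.nse} obey short time estimates which do not depend on $\nu$, see \cite{Kato72}. Such estimates are lost near a no-slip wall or a vortex sheet. It is not clear that they survive at a positive distance from these sets. The pressure acts instantly at every distance, and for $d\geq3$ any vorticity which diffuses away from the wall can be amplified by stretching. For this reason, results on the inviscid limit in the interior of a domain have taken some uniform interior regularity as a hypothesis \cite{CV18,CLNV19,DN19}. This leads to the following problem.
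\begin{itemize}
\item[] \textbf{(Q)} Let the initial data be smooth in a ball, with no information outside it. Which bounds on the size of the velocity, involving no derivatives, keep the solution smooth near the centre for a time and with estimates independent of $\nu$?
\end{itemize}
We answer \textbf{(Q)} in the scale of Lebesgue spaces. The relevant quantity is the \emph{total speed} $\int\|u\|_{L^\infty}dt$, which bounds the distance travelled by a fluid particle.

\begin{definition}[Regular solutions]\label{def.reg}
Let $D\subset\R^d$ be an open set or a closed ball. A divergence-free field $u$ is a \emph{regular solution} in $D\times[0,T]$ if $u$ and all its spatial derivatives are continuous on $D\times[0,T]$ and \eqref{e.vort} holds in the sense of distributions.
\end{definition}

This definition is purely qualitative. It implies that $\omega$ and its spatial derivatives are $C^1$ in time. For a ball $B_R$ of radius $R$ and any set $E$, we write
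$$
[f]_E:=\sup_{x\neq y\in E}\frac{|f(x)-f(y)|}{|x-y|^{\frac12}},\qquad
\|f\|_{k,R}:=\sum_{j=0}^kR^j\|\nabla^jf\|_{L^\infty(B_R)}+R^{k+\frac12}[\nabla^kf]_{B_R}.
$$
The main result of the paper is the following.

\begin{theorem}\label{theo.main}
For every $d\geq2$ there is $\ep_0=\ep_0(d)>0$ with the following property. Let $\nu,R,T>0$ satisfy $\nu T\leq R^2$, and let $u$ be a regular solution in $\bar B_R\times[0,T]$ with initial vorticity $\omega_0$. Assume that
\begin{equation}\label{e.hyp}
\int_0^T\|u(\cdot,t)\|_{L^\infty(B_R)}\,dt\leq\ep_0R\qquad\mbox{and}\qquad T\|\omega_0\|_{0,R}\leq\ep_0 .
\end{equation}
Then for every $k\geq0$,
\begin{equation}\label{e.conc}
\sup_{0\leq t\leq T}T\|\omega(\cdot,t)\|_{k,R/2}\leq N_k,
\end{equation}
where $N_k$ depends only on $d$, $k$ and an upper bound for $T\|\omega_0\|_{k,R}$. If moreover $\omega_0=0$ in $B_R$, then
\begin{equation}\label{e.gauss}
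|\omega|\leq\frac{C(d)}{T}\exp\Big(-\frac{R^2}{256\,\nu T}\Big)\qquad\mbox{in }B_{R/4}\times[0,T].
\end{equation}
\end{theorem}

The second condition in \eqref{e.hyp} says that $T$ is at most the usual local existence time for the Euler equations. The first says that fluid particles cross only a small part of the ball. Neither involves $\nu$, and the Reynolds number may be arbitrarily large. Estimate \eqref{e.gauss} shows that, in spite of stretching, the vorticity which enters an irrotational region obeys a Gaussian bound of the same form as for the heat equation.

\subsection{Theorem \ref{theo.main} in relation to earlier work on local regularity}

At fixed viscosity, bounded solutions are spatially smooth in the interior by Serrin's theorem \cite{Serrin}. When $|u|\leq M$ and $\nu$ is small, this theory gives a gradient bound of order $M^2/\nu$. Jia and \v{S}ver\'ak \cite{JS14} proved that local regularity of the initial data persists for a short time for local energy solutions; see Kang, Miura and Tsai \cite{KMT21} for critical data. These results need no bound on the velocity. However, they treat the nonlinearity as a perturbation of the diffusion, so their time of regularity shrinks to zero with $\nu$.

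The closest earlier result known to us is Tao's enstrophy localisation theorem \cite[Section 10]{Tao13}. Tao works in a ball whose boundary recedes at a multiple of $\|u(\cdot,t)\|_{L^\infty}$. He uses that finite energy solutions in $\R^3$ have finite total speed, a fact which goes back to Foias, Guillop\'e and Temam \cite{FGT81}. We take the receding ball from \cite{Tao13}. In that paper the stretching is absorbed by the viscous dissipation, which requires in particular $T\|\omega_0\|_{L^2(B_R)}^4\lesssim\nu^3$. Theorem \ref{theo.main} has no condition of this kind. For the Euler equations, Chae and Wolf \cite{CW18} obtained local continuation criteria, under assumptions on the velocity gradient in the whole cylinder.

To our knowledge, Theorem \ref{theo.main} is the first viscosity-independent estimate on derivatives that follows from a local bound on the velocity alone.

\subsection{Strategy of the proof of Theorem \ref{theo.main}}

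Take $R=T=1$ and set $m(t):=\|u(\cdot,t)\|_{L^\infty(B_1)}$. We work in a ball whose boundary recedes at a speed of order $K(m+a)$, with $K$ large and $a$ small. At distance $s$ from this boundary we allow the vorticity to have size $V(s)/s$, where
$$V(s):=a+\frac\nu s .$$
The H\"older seminorm is allowed to grow accordingly. Under this bound the strain is at most $C(m+V)/s$, whatever happens outside the ball. The recession produces a damping of order $K(m+a)/s$. It beats the stretching, except very near the boundary, where $\nu/s\gg m+a$.

That thin region is the main difficulty. There the errors caused by the weight are of order $\nu/s^2$, and since $m$ is only integrable, no pointwise parabolic estimate is available. We therefore study the first pair of points at which the H\"older bound is saturated. If these points are at distance $h$, the concavity of $h\mapsto h^{1/2}$ gives a viscous damping of order $\nu/h^2$. This settles the case $h\ll s$. If $h$ is comparable to $s$, the vorticity is large at the scale $s$, so the velocity is large too. This forces $m\gtrsim\nu/s$, and the recession takes over.

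The use of a concave two-point function is due to Ishii and Lions \cite{IL90}. In fluid mechanics, arguments based on the first breakdown of a modulus of continuity were introduced by Kiselev, Nazarov and Volberg \cite{KNV07}.

\subsection{The inviscid limit away from walls and vortex sheets}

The second part of the paper concerns the limit $\nu\to0$ with the no-slip condition. By Kato's theorem \cite{Kato84}, convergence to the smooth Euler flow in the energy norm is equivalent to the vanishing of the dissipation in a layer of width $O(\nu)$. Convergence is known for special classes of data, such as analytic data \cite{SC98} and data which are irrotational or analytic near the wall \cite{Mae14,KVW20}. For general smooth data it is open. It is not even known whether weak limits solve the Euler equations in the interior.

Constantin and Vicol \cite{CV18} proved that they do, assuming uniform interior bounds on the enstrophy in two dimensions, or on structure functions in three dimensions. Their hypotheses were weakened in \cite{CLNV19,DN19}. Uniformly bounded velocities were considered by Constantin, Elgindi, Ignatova and Vicol \cite{CEIV17}, together with further conditions near the wall. Vasseur and Yang \cite{VY23} showed that, for a shear flow of size $A$ in a channel, the squared $L^2$ distance between a weak limit and the Euler flow is $O(A^3t)$. This is the energy contained in a layer of width $At$, but their estimate does not say where the discrepancy is located.

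Let $\Omega\subset\R^d$ be open. Let $u_0$ belong to $L^2_\sigma(\Omega)$, the closure in $L^2$ of the divergence-free test fields, and be smooth in an open set $\Omega_0\subset\Omega$. Two examples are $\Omega_0=\Omega$ and the complement of a vortex sheet. Let $u^\nu$, $0<\nu\leq1$, be Leray-Hopf solutions in $\Omega\times(0,T_0)$ with the no-slip condition and initial data $u_0$. We assume that each $u^\nu$ is regular in $\Omega_0\times[0,T_0]$. By Serrin's bootstrap \cite{Serrin}, this is automatic when $u^\nu$ is locally bounded there.

We call a cylinder $\bar B_R(x_0)\times[0,T]\subset\Omega_0\times[0,T_0]$ \emph{slow} if
\begin{equation}\label{e.slow}
\limsup_{\nu\to0}\int_0^T\|u^\nu(\cdot,t)\|_{L^\infty(B_R(x_0))}\,dt<\ep_0R\qquad\mbox{and}\qquad T\|\omega_0\|_{0,R}\leq\ep_0,
\end{equation}
where the last norm is taken on $B_R(x_0)$. Let $\mathcal U$ be the union, over all slow cylinders, of the sets $B_{R/4}(x_0)\times[0,T)$.

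\begin{theorem}\label{theo.limit}
In the above setting the following statements hold.
\begin{enumerate}
\item[(i)] For every compact $\mathcal K\subset\mathcal U$ and every $k\geq0$,
$$\limsup_{\nu\to0}\ \sup_{\mathcal K}|\nabla^ku^\nu|<\infty .$$
In particular the dissipation $\nu\iint_{\mathcal K}|\nabla u^\nu|^2\,dxdt$ is $O(\nu)$.
\item[(ii)] Every sequence $\nu\to0$ has a subsequence along which $u^\nu$ converges weakly in $L^2(\Omega)$, uniformly in time. Along any such subsequence, all spatial derivatives converge locally uniformly in $\mathcal U$. The limit $u$ solves the Euler equations in $\mathcal U$.
\item[(iii)] If $\omega_0=0$ in $\Omega_0$, then $u$ is irrotational in $\mathcal U$.
\end{enumerate}
\end{theorem}

No assumption is made on the boundary layer itself, nor on the regularity of $\partial\Omega$. If the velocities are bounded on compact subsets of $\Omega_0\times[0,T_0]$, uniformly in $\nu$, then $\mathcal U$ is a neighbourhood of $\Omega_0\times\{0\}$. A global bound gives a finite speed of propagation.

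\begin{corollary}\label{cor.speed}
Suppose that $|u^\nu|\leq M$ in $\Omega_0\times(0,T_0)$ for all $\nu$, and that $\|\omega_0\|_{L^\infty(B)}+[\omega_0]_B\leq\Lambda$ for every ball $B\subset\Omega_0$. Then the conclusions of Theorem \ref{theo.limit} hold in the region
$$
\Big\{(x,t)\in\Omega_0\times[0,T_0):\ \Lambda t<\ep_0,\quad Mt<\ep_0\min\big(1,\dist(x,\partial\Omega_0)\big)\Big\}.
$$
\end{corollary}

Thus, for bounded flows and short times, turbulence created by a wall or a vortex sheet stays within a distance $O(Mt)$ of it. Linear growth is also the rate seen in the weak Euler solutions that Sz\'ekelyhidi \cite{Sz11} constructed from a flat vortex sheet.

\subsection{Optimality and concluding comments}

Our last result completes the answer to \textbf{(Q)}.

\begin{theorem}\label{theo.sharp}
Let $d\geq2$ and $2\leq p<\infty$. There are viscosities $\nu_j\to0$, times $t_j\in(0,1]$ and regular solutions $u_j$ in $\bar B_1\times[0,1]$ such that
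$$\omega_j(\cdot,0)=0\ \mbox{ in }B_1,\qquad \|\omega_j(\cdot,t_j)\|_{L^\infty(B_{1/4})}\to\infty,$$
and such that any one prescribed property among the following two holds:
\begin{enumerate}
\item[(a)] $t_j\to0$ and $\sup_{0\leq t\leq1}\|u_j(\cdot,t)\|_{L^p(B_1)}\to0$;
\item[(b)] $t_j=1$ and $\sup_j\|u_j\|_{L^\infty(B_1\times(0,1))}<\infty$.
\end{enumerate}
\end{theorem}

By Theorem \ref{theo.main} and (a), a bound in $L^q_tL^p_x$ with $q>1$ yields viscosity-independent local regularity for a short time if and only if $p=\infty$. By (b), the constant $\ep_0$ in the first condition of \eqref{e.hyp} cannot be taken arbitrarily large.

We stress that we do not solve the inviscid limit problem. Theorem \ref{theo.limit} is conditional on \eqref{e.slow}, and we do not know whether no-slip flows always satisfy this bound. We also do not claim that $u$ equals the Euler flow with the slip condition, since a separated layer can induce a potential flow in the interior. What Theorem \ref{theo.limit} shows is that a loss of compactness, an anomalous dissipation or a failure of the Euler equations can reach an interior point in a short time only if the local total speed is at least a fixed fraction of the distance to be covered.

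\subsection*{Outline of the paper}

In Section \ref{sec.holder} we prove a two-point lemma and use it to propagate a weighted H\"older bound on the vorticity. In Section \ref{sec.higher} we obtain the bounds on higher derivatives and the Gaussian estimate. Section \ref{sec.proof} contains the proofs of the three theorems and of Corollary \ref{cor.speed}. The standard elliptic and interpolation estimates that we use are recorded in Appendix \ref{app.a}.

Constants denoted by $C$ or $c$ depend only on $d$.

\section{Propagation of a weighted H\"older bound}\label{sec.holder}

In this section and the next, $0<\nu\leq1$ and $u$ is a regular solution in $\bar B_1\times[0,1]$, where $B_1$ is centred at the origin. We set
$$m(t):=\|u(\cdot,t)\|_{L^\infty(B_1)},\qquad D_t:=\partial_t+u\cdot\nabla .$$
The function $m$ is continuous. Since $\partial_i\omega_{lj}-\partial_j\omega_{li}=\partial_l\omega_{ij}$, equation \eqref{e.vort} can be written as
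\begin{equation}\label{e.vort2}
(D_t-\nu\Delta)\omega_{ij}=-\partial_iu_l\,\omega_{lj}+\partial_ju_l\,\omega_{li}.
\end{equation}

\subsection{A two-point lemma}

Let $\rho\in C^1([0,1])$ be nonincreasing with values in $(0,1]$, and let
$$\zeta(x,t):=\rho(t)-|x|^2 .$$
At each time, the sets $\{\zeta\geq s\}$ with $s>0$ are closed balls contained in $B_1$. If $\zeta(z,t)\geq s$, then $|z|\leq1-\frac s2$, and therefore
\begin{equation}\label{e.ball}
\zeta(\cdot,t)\geq\frac s2\quad\mbox{in }B_{s/4}(z).
\end{equation}

By a \emph{weight} we mean a positive function $W$ on $\{\zeta>0\}$, of class $C^2$ in space and $C^1$ in time, which tends to infinity uniformly as $\zeta\to0$ and satisfies
\begin{equation}\label{e.weight}
|\nabla W|\leq40\,\frac W\zeta,\qquad|\nabla^2W|\leq40\,\frac W{\zeta^2}.
\end{equation}
Here $|\nabla^2W|$ is the operator norm. We say that $W$ \emph{dominates} a tensor field $g$ at time $t$ if
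\begin{equation}\label{e.dom}
|g(x,t)-g(y,t)|\leq G(x,y,t):=\big(W(x,t)+W(y,t)\big)|x-y|^{\frac12}
\end{equation}
whenever $\zeta(x,t)>0$ and $\zeta(y,t)>0$.

\begin{lemma}[First contact]\label{lem.contact}
Let $g$, $\nabla g$, $\nabla^2g$ and $\partial_tg$ be continuous on $\bar B_1\times[0,1]$, and let $F:=(D_t-\nu\Delta)g$. Let $W$ be a weight such that $[g(\cdot,0)]_{B_1}<2\inf W(\cdot,0)$. Suppose that $W$ fails to dominate $g$ at some time.

Then there are $t_0\in(0,1]$ and points $x\neq y$ in $\{\zeta(\cdot,t_0)>0\}$ such that $W$ dominates $g$ on $[0,t_0]$ and equality holds in \eqref{e.dom} at $(x,y,t_0)$. Moreover, with $h:=|x-y|$ and $s:=\min(\zeta(x,t_0),\zeta(y,t_0))$, we have at time $t_0$
\begin{equation}\label{e.contact}
\frac{D_tW(x)+D_tW(y)}{W(x)+W(y)}+\frac{\nu}{2h^2}\leq\frac{|u(x)-u(y)|}{2h}+\frac{|F(x)-F(y)|}{G(x,y)}+C\frac\nu{s^2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.contact}]
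Consider the quotient $|g(x,t)-g(y,t)|/G(x,y,t)$. Extend it by zero when $x=y$ or when $\zeta\leq0$ at one of the two points. Since $g$ is Lipschitz in space and $W\to\infty$ as $\zeta\to0$, the result is continuous on $\bar B_1\times\bar B_1\times[0,1]$. Its maximum at $t=0$ is less than $1$. Let $t_0$ be the first time at which the maximum equals $1$, and let $(x,y)$ attain it.

Let $e$ be the unit tensor in the direction of $g(x,t_0)-g(y,t_0)$, and put $\theta:=e\cdot g$. The function
$$\Phi(x',y',t):=\theta(x',t)-\theta(y',t)-G(x',y',t)$$
is nonpositive for $t\leq t_0$ and vanishes at $(x,y,t_0)$. At that point, therefore,
$$\partial_t\Phi\geq0,\qquad \nabla\theta(x)=\nabla_xG,\qquad \nabla\theta(y)=-\nabla_yG,$$
and the Hessian of $\Phi$ in $(x',y')$ is nonpositive. Inserting $\partial_t\theta=-u\cdot\nabla\theta+\nu\Delta\theta+e\cdot F$, we get
\begin{equation}\label{e.c1}
\partial_tG+u(x)\cdot\nabla_xG+u(y)\cdot\nabla_yG\leq\nu\big(\Delta\theta(x)-\Delta\theta(y)\big)+|F(x)-F(y)|.
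\end{equation}
With $n:=(x-y)/h$, the left-hand side equals
\begin{equation}\label{e.c2}
h^{\frac12}\big(D_tW(x)+D_tW(y)\big)+\frac G{2h}\big(u(x)-u(y)\big)\cdot n .
\end{equation}

Complete $n$ to an orthonormal basis $n,e_2,\ldots,e_d$. Take the second derivatives of $\Phi$ in the directions $(n,-n)$ and $(e_i,e_i)$, $2\leq i\leq d$, and add them. This bounds $\Delta\theta(x)-\Delta\theta(y)$ from above by the sum of the corresponding second derivatives of $G$. In the direction $(e_i,e_i)$ the distance between the points is constant, so by \eqref{e.weight} the second derivative is at most $CG/s^2$. In the direction $(n,-n)$ we differentiate $S(\sigma)(h+2\sigma)^{1/2}$, where $S(\sigma):=W(x+\sigma n)+W(y-\sigma n)$. At $\sigma=0$ this gives
$$
S''h^{\frac12}+2S'h^{-\frac12}-Sh^{-\frac32}\leq G\Big(\frac C{s^2}+\frac C{sh}-\frac1{h^2}\Big)\leq G\Big(\frac C{s^2}-\frac1{2h^2}\Big).
$$
Hence $\Delta\theta(x)-\Delta\theta(y)\leq G(Cs^{-2}-\frac12h^{-2})$. We combine this with \eqref{e.c1} and \eqref{e.c2}, and divide by $G$.
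\end{proof}

\subsection{The nonlinear estimate}

Let $K\geq4$ be a constant, to be chosen in terms of $d$. We set
\begin{equation}\label{e.choice}
a=\ep_0:=\frac1{8K},\qquad \eta(x,t):=1-K\int_0^t(m+a)\,d\tau-|x|^2,
\end{equation}
and for $0<s\leq1$,
$$V(s):=a+\frac\nu s,\qquad w(s):=V(s)s^{-\frac32}.$$
From now on we assume \eqref{e.hyp} with $R=T=1$, that is
\begin{equation}\label{e.hyp1}
\int_0^1m\,dt\leq\ep_0,\qquad\|\omega_0\|_{L^\infty(B_1)}+[\omega_0]_{B_1}\leq\ep_0.
\end{equation}
Then $K\int_0^1(m+a)\,dt\leq\frac14$, so that $\eta\geq\frac12$ in $\bar B_{1/2}\times[0,1]$. Since $|\nabla\eta|\leq2$ in $B_1$, we also have
\begin{equation}\label{e.Dteta}
D_t\eta\leq-(K-2)(m+a).
\end{equation}

\begin{proposition}\label{prop.holder}
There is $K=K(d)$ such that, under \eqref{e.hyp1}, the weight $W:=w(\eta)$ dominates $\omega$ on $[0,1]$. Moreover, for $t\in[0,1]$, $0<s\leq1$ and $E_s:=\{\eta(\cdot,t)\geq s\}$,
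\begin{equation}\label{e.omega}
s\|\omega\|_{L^\infty(E_s)}+s^{\frac32}[\omega]_{E_s}\leq CV(s)
\end{equation}
and
\begin{equation}\label{e.strain}
s\|\nabla u\|_{L^\infty(E_s)}+s^{\frac32}[\nabla u]_{E_s}\leq C\big(m+V(s)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.holder}]
No constant $C$ below depends on $K$ or $a$. We have
$$\frac{3w}{2s}\leq-w'\leq\frac{5w}{2s},\qquad 0\leq w''\leq\frac{35w}{4s^2},$$
so $W$ is a weight associated with $\zeta=\eta$. Since $W\geq a$, we also have $[\omega_0]_{B_1}<2\inf W(\cdot,0)$. In Steps 1 and 2 we suppose that $W$ dominates $\omega$ on an interval $[0,t_0]$, and we prove \eqref{e.omega} and \eqref{e.strain} on that interval.

\step{1}{Size of the vorticity} As $w$ is decreasing, domination gives $[\omega]_{E_s}\leq2w(s)$. It remains to bound $\omega$ itself, and we do so without using pointwise values of $m$.

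Fix a nonnegative $\phi\in C^\infty_c(B_{1/2})$ of integral one, and let $\bar\omega(t):=\int\omega\phi\,dx$. In $\bar B_{1/2}$ we have $|\omega-\bar\omega|\leq2w(\frac12)\leq C(a+\nu)$. Test \eqref{e.vort} with $\phi$. In the viscous term, move all the derivatives from $u$ to $\phi$. This gives
$$|\bar\omega'|\leq Cm\big(\nu+\|\omega\|_{L^\infty(B_{1/2})}\big)\leq Cm\big(|\bar\omega|+a+\nu\big).$$
Since $|\bar\omega(0)|\leq a$ and $\int_0^1m\,dt\leq1$, Gronwall's inequality yields
\begin{equation}\label{e.centre}
|\omega|\leq C(a+\nu)\quad\mbox{in }\bar B_{1/2}\times[0,t_0].
\end{equation}

Now let $z\in E_s$ with $|z|>\frac12$. Let $z_j$ be the point of the segment $[0,z]$ such that
$$|z_j|=\max\big(\tfrac12,\,|z|-(2^j-1)s\big),\qquad j\geq0 .$$
If $|z_j|>\frac12$, then $\eta(z_j)\geq s+|z|^2-|z_j|^2\geq2^js$, $\eta(z_{j+1})\geq\eta(z_j)$ and $|z_{j+1}-z_j|\leq2^js$. Hence
$$|\omega(z_{j+1})-\omega(z_j)|\leq2w(2^js)(2^js)^{\frac12}\leq2^{1-j}\,\frac{V(s)}s .$$
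We sum over $j$ and use \eqref{e.centre}, noting that $a+\nu\leq V(s)/s$. This proves \eqref{e.omega}.

\step{2}{Size of the strain} Let $z\in E_s$. By \eqref{e.ball},
\begin{equation}\label{e.locholder}
[\omega]_{B_{s/4}(z)}\leq2w(s/2)\leq Cw(s).
\end{equation}
We apply Lemma \ref{lem.schauder} to $\Delta u=\nabla\cdot\omega$ in $B_{s/4}(z)$. This gives \eqref{e.strain} with $B_{s/8}(z)$ in place of $E_s$. For two points of $E_s$ at distance at least $s/8$, the H\"older quotient of $\nabla u$ is controlled by the supremum bound. Thus \eqref{e.strain} holds.

\step{3}{The inequality at a first contact} Suppose that $W$ fails to dominate $\omega$ at some time. Let $t_0,x,y,h,s$ be given by Lemma \ref{lem.contact} for $g=\omega$. Both points lie in the convex set $E_s$, and
\begin{equation}\label{e.Glower}
|\omega(x)-\omega(y)|=G\geq w(s)h^{\frac12}.
\end{equation}
By \eqref{e.Dteta}, $D_tW\geq\frac32(K-2)(m+a)W/\eta>0$. At the point where $\eta=s$, the value of $W$ is at least half of $W(x)+W(y)$. Therefore
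$$\frac{D_tW(x)+D_tW(y)}{W(x)+W(y)}\geq\frac34(K-2)\frac{m+a}s .$$
By \eqref{e.strain}, $|u(x)-u(y)|\leq Ch(m+V(s))/s$. The function $F$ is the right-hand side of \eqref{e.vort2}. So \eqref{e.omega}, \eqref{e.strain} and \eqref{e.Glower} give
\begin{align*}
|F(x)-F(y)|&\leq C\|\nabla u\|_{L^\infty(E_s)}\,G+C\|\omega\|_{L^\infty(E_s)}[\nabla u]_{E_s}h^{\frac12}\\
&\leq C\,\frac{m+V(s)}s\big(G+w(s)h^{\frac12}\big)\leq C\,\frac{m+V(s)}s\,G .
\end{align*}
Since $V(s)/s=a/s+\nu/s^2$, inequality \eqref{e.contact} becomes
\begin{equation}\label{e.key}
\frac34(K-2)\frac{m+a}s+\frac\nu{2h^2}\leq C_1\frac{m+a}s+C_1\frac\nu{s^2},
\end{equation}
with $C_1=C_1(d)$.

\step{4}{Absorbing the last term} By \eqref{e.Glower} and \eqref{e.omega}, $w(s)h^{1/2}\leq CV(s)/s$. Hence $h\leq Cs$. Next, \eqref{e.interp1} and \eqref{e.locholder} show that
$$|\omega(z)|\leq C\frac mr+Cw(s)r^{\frac12}\qquad\mbox{for }z\in E_s,\ 0<r\leq\frac s4 .$$
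We use this for $z=x$ and $z=y$, with $r=ch$. Here $c$ is so small that $ch\leq s/4$ and $2Cc^{1/2}\leq\frac12$. Comparing with \eqref{e.Glower}, we find $w(s)h^{3/2}\leq Cm$. Therefore
\begin{equation}\label{e.fast}
\frac\nu s\leq V(s)\leq Cm\Big(\frac sh\Big)^{\frac32}.
\end{equation}

If $2C_1h^2\leq s^2$, then $C_1\nu/s^2\leq\nu/(2h^2)$. Otherwise $s/h\leq C$, and \eqref{e.fast} gives $C_1\nu/s^2\leq Cm/s$. In both cases \eqref{e.key} implies
$$\frac34(K-2)\frac{m+a}s\leq C_2\frac{m+a}s,$$
with $C_2=C_2(d)$. We fix $K:=4+2C_2$ and reach a contradiction. So $W$ dominates $\omega$ on $[0,1]$, and Steps 1 and 2 apply with $t_0=1$.
\end{proof}

\section{Higher regularity up to the initial time}\label{sec.higher}

We keep $K$, $\ep_0$ and $\eta$ as above, and we continue to assume \eqref{e.hyp1}. Once the strain is controlled, the remaining estimates are linear.

\subsection{Bootstrap on the derivatives}

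The boundary must keep receding at every stage, because vorticity is transported. To avoid losing a fixed part of the ball at each order, we use level sets of the single function $\eta$. Let
$$\delta_j:=\frac14-2^{-j-3},\qquad O_j(t):=\{x:\ \eta(x,t)>\delta_j\},\qquad j\geq0.$$
These balls decrease with $j$, and all of them contain $B_{1/2}$.

\begin{proposition}\label{prop.higher}
For every $k\geq0$ and $t\in[0,1]$,
$$\|\omega(\cdot,t)\|_{C^{k,\frac12}(O_{2k}(t))}\leq N_k,$$
where $N_k$ depends only on $d$, $k$ and an upper bound for $\|\omega_0\|_{k,1}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.higher}]
For $k=0$ this is \eqref{e.omega} with $s=\frac18$. Let $k\geq1$, and assume the statement for $k-1$. We denote by $N$ constants which depend only on $d$, $k$ and $N_{k-1}$.

\step{1}{Choice of the weight} By \eqref{e.ball}, balls of a radius depending only on $k$ and centred in $O_{2k-1}(t)$ lie in $O_{2k-2}(t)$. So Lemma \ref{lem.schauder} gives
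\begin{equation}\label{e.lower}
\|u(\cdot,t)\|_{C^{k,\frac12}(O_{2k-1}(t))}\leq N(1+m(t)).
\end{equation}
Let $g:=\nabla^k\omega$. Differentiating \eqref{e.vort2}, we obtain
\begin{equation}\label{e.F}
F:=(D_t-\nu\Delta)g=\sum_{j=0}^k\nabla^{j+1}u*\nabla^{k-j}\omega,
\end{equation}
where $*$ stands for bilinear expressions with constant coefficients. Define
$$\zeta:=\eta-\delta_{2k-1},\qquad W:=\frac{A(t)}\zeta,\qquad A(t):=A_0\exp\Big(L\int_0^t(1+m)\,d\tau\Big).$$
The constants $L>0$ and $A_0\geq1+[\nabla^k\omega_0]_{B_1}$ are fixed below, and $N$ does not depend on them. The function $W$ is a weight, and $[g(\cdot,0)]_{B_1}<2\inf W(\cdot,0)$. Since $D_t\zeta\leq0$ by \eqref{e.Dteta},
\begin{equation}\label{e.DtW}
D_tW\geq L(1+m)W .
\end{equation}

Suppose that $W$ fails to dominate $g$ at some time, and let $t_0,x,y,h,s$ be given by Lemma \ref{lem.contact}. We work at time $t_0$ and set
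$$E:=\{\zeta\geq s\},\qquad \bar W:=\frac{A(t_0)}s\geq\frac1s\geq1 .$$
Note that $G\geq\bar Wh^{1/2}$.

\step{2}{The two points are close} By domination and \eqref{e.ball}, $[g]_E\leq2\bar W$ and $[g]_{B_{s/4}(z)}\leq4\bar W$ for $z\in E$. Apply \eqref{e.interp2} to $\nabla^{k-1}\omega$ with $r=1/(4\bar W)\leq s/4$. This gives
\begin{equation}\label{e.gsup}
\|g\|_{L^\infty(E)}\leq N\bar W^{\frac12}.
\end{equation}
Thus $\bar Wh^{1/2}\leq G=|g(x)-g(y)|\leq N\bar W^{1/2}$, and so $h\leq Ns/A_0$. We fix $A_0$ so large that the term $C\nu/s^2$ in \eqref{e.contact} is at most $\nu/(2h^2)$.

\step{3}{The source term} For $z\in E$, apply Lemma \ref{lem.schauder} in $B_{s/4}(z)$ to $\nabla^ku-\nabla^ku(z)$. By \eqref{e.lower}, this function is bounded there by $N(1+m)s^{1/2}$. We get
$$
s^{-\frac12}\|\nabla^{k+1}u\|_{L^\infty(B_{s/8}(z))}+[\nabla^{k+1}u]_{B_{s/8}(z)}\leq N\frac{1+m}s+C\bar W\leq N(1+m)\bar W .
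$$
Pairs of points at distance at least $s/8$ are handled by the first term. Hence
\begin{equation}\label{e.top}
\|\nabla^{k+1}u\|_{C^{0,\frac12}(E)}\leq N(1+m)\bar W,\qquad\|g\|_{C^{0,\frac12}(E)}\leq N\bar W .
\end{equation}
In \eqref{e.F}, the term $j=0$ is the product of $\nabla u$ and $g$. The term $j=k$ is the product of $\nabla^{k+1}u$ and $\omega$. The other terms contain only derivatives controlled by \eqref{e.lower} and the induction hypothesis. Therefore $[F]_E\leq N(1+m)\bar W$, and
$$|F(x)-F(y)|\leq N(1+m)G,\qquad|u(x)-u(y)|\leq N(1+m)h .$$

\step{4}{Conclusion} By \eqref{e.DtW} and Steps 2 and 3, inequality \eqref{e.contact} gives $L(1+m)\leq N(1+m)$. This is false for $L:=N+1$. So $W$ dominates $g$ on $[0,1]$.

On $O_{2k}(t)$ we have $\zeta>\delta_{2k}-\delta_{2k-1}$, while $A(t)\leq A_0e^{2L}$. This bounds the H\"older seminorm of $g$ on $O_{2k}(t)$. The derivation of \eqref{e.gsup}, with $s=\delta_{2k}-\delta_{2k-1}$, bounds $g$ itself.
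\end{proof}

\subsection{Irrotational initial data}

\begin{proposition}\label{prop.gauss}
If $\omega_0=0$ in $B_1$, then $|\omega|\leq Ce^{-1/(256\nu)}$ in $B_{1/4}\times[0,1]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.gauss}]
By Proposition \ref{prop.holder}, $|\omega|\leq C$ and $|\nabla u|\leq C(1+m)$ in $\bar B_{1/2}\times[0,1]$. Let $\lambda:=1/(16\nu)$ and
$$
\varphi:=|x|^2-\frac14+\int_0^tm\,d\tau+\frac t{16},\qquad b:=L\exp\Big(L\int_0^t(1+m)\,d\tau+\lambda\varphi\Big).
$$
For $|x|\leq\frac12$ we have $D_t\varphi\geq\frac1{16}$ and
$$\nu\Delta b=\big(2d\nu\lambda+4\nu\lambda^2|x|^2\big)b\leq\Big(\frac d8+\frac\lambda{16}\Big)b .$$
Hence $(D_t-\nu\Delta)b\geq\big(L(1+m)-\frac d8\big)b$.

If $L=L(d)$ is large, then $|\omega|<b$ at $t=0$ and on $|x|=\frac12$, where $\varphi\geq0$. Suppose that $|\omega|=b$ at some point of $B_{1/2}$, for a first time. Let $e$ be the value of $\omega/|\omega|$ at that point. Then $e\cdot\omega-b$ reaches the maximum value zero there. So by \eqref{e.vort2},
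$$0\leq(D_t-\nu\Delta)(e\cdot\omega-b)\leq\Big(C(1+m)-L(1+m)+\frac d8\Big)b .$$
This is impossible for large $L$. Thus $|\omega|<b$ in $B_{1/2}\times[0,1]$. Finally $\varphi\leq-\frac1{16}$ in $B_{1/4}\times[0,1]$, because $\ep_0\leq\frac1{16}$.
\end{proof}

\section{Proofs of the theorems}\label{sec.proof}

\subsection{Proof of Theorem \ref{theo.main}}

Let $x_0$ be the centre of $B_R$. The field
$$\tilde u(x,t):=\frac TR\,u(x_0+Rx,Tt)$$
is a regular solution in $\bar B_1\times[0,1]$ with viscosity $\nu T/R^2\leq1$. Its vorticity is $T\omega(x_0+Rx,Tt)$. With $\ep_0$ given by \eqref{e.choice}, hypothesis \eqref{e.hyp} becomes \eqref{e.hyp1}. Estimates \eqref{e.conc} and \eqref{e.gauss} now follow from Propositions \ref{prop.higher} and \ref{prop.gauss}. \qed

\subsection{Proof of Theorem \ref{theo.limit} and Corollary \ref{cor.speed}}

We use three properties of Leray-Hopf solutions: weak continuity in time with values in $L^2_\sigma(\Omega)$, the bound $\|u^\nu(\cdot,t)\|_{L^2}\leq\|u_0\|_{L^2}$, and the weak formulation of \eqref{e.nse}.

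\step{1}{Uniform bounds} Consider a slow cylinder $\bar B_R(x_0)\times[0,T]$. For all small $\nu$, Theorem \ref{theo.main} applies to $u^\nu$. It bounds every derivative of $\omega^\nu$ in $B_{R/2}(x_0)\times[0,T]$, independently of $\nu$. By the energy bound and \eqref{e.schauder2}, every spatial derivative of $u^\nu$ is bounded in $\bar B_{R/4}(x_0)\times[0,T]$, again independently of $\nu$. A compact subset of $\mathcal U$ is covered by finitely many of these sets. This proves (i).

\step{2}{Passage to the limit} For a divergence-free $\psi\in C^\infty_c(\Omega)$, the weak formulation gives
$$\Big|\frac d{dt}\int_\Omega u^\nu\cdot\psi\,dx\Big|\leq\|u_0\|_{L^2}^2\|\nabla\psi\|_{L^\infty}+\|u_0\|_{L^2}\|\Delta\psi\|_{L^2}.$$
Such fields are dense in $L^2_\sigma(\Omega)$. By the Arzel\`a-Ascoli theorem, a subsequence of $u^\nu$ converges to some $u$ weakly in $L^2(\Omega)$, uniformly in $t\in[0,T_0]$.

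On a bounded subset of $C^{k+1}(\bar B_{R/4}(x_0))$, which is precompact in $C^k$, the weak $L^2$ topology and the $C^k$ topology coincide. So Step 1 gives $u^\nu\to u$ in $C([0,T];C^k(\bar B_{R/4}(x_0)))$ for every $k$. We may then pass to the limit in the weak formulation, for test fields supported in $\mathcal U$. This proves (ii). Statement (iii) follows by letting $\nu\to0$ in \eqref{e.gauss}.

\step{3}{Bounded velocities} Let $(x_0,t)$ belong to the region in Corollary \ref{cor.speed}. Choose $R<\min(1,\dist(x_0,\partial\Omega_0))$ and $T\in(t,T_0)$ such that $MT<\ep_0R$ and $\Lambda T\leq\ep_0$. Since $R\leq1$, we have $\|\omega_0\|_{0,R}\leq\Lambda$. So $\bar B_R(x_0)\times[0,T]$ is slow, and $(x_0,t)\in\mathcal U$. \qed

\subsection{Proof of Theorem \ref{theo.sharp}}

The examples are small, fast vortex dipoles. It suffices to treat $d=2$, since a planar flow may be regarded as a flow in $\R^d$ which does not depend on the other variables.

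We use the Chaplygin-Lamb dipole, see \cite{MvH94}. This is a divergence-free field $U\in H^1\cap W^{1,\infty}(\R^2)$ such that $\curl U$ is nonzero and supported in $\bar B_1$, and such that $\bar U(x,t):=U(x-te_1)$ solves the Euler equations.

\step{1}{Viscous approximation} For $0<\mu<1$, let $U^\mu$ be the global smooth solution of \eqref{e.nse} in $\R^2$ with viscosity $\mu$, whose initial value is the mollification of $U$ at scale $\mu$. The difference $v:=U^\mu-\bar U$ satisfies
$$\frac d{dt}\|v\|_{L^2}^2\leq2\|\nabla U\|_{L^\infty}\|v\|_{L^2}^2+\mu\|\nabla U\|_{L^2}^2 .$$
By the maximum principle for the vorticity, $\|\curl v\|_{L^\infty}\leq2\|\curl U\|_{L^\infty}$. We also have $\|v\|_{L^\infty}^2\leq C\|v\|_{L^2}\|\curl v\|_{L^\infty}$. Hence $v\to0$ in $L^2\cap L^\infty$ as $\mu\to0$, uniformly on bounded time intervals.

\step{2}{Rescaling} For $0<\ep<\frac14$ and $2\leq A\leq\ep^{-1}$, set
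$$u(x,t):=A\,U^\mu\Big(\frac{x+2e_1}\ep,\frac{At}\ep\Big).$$
This is a smooth solution with viscosity $\nu=A\ep\mu$. Its initial vorticity is supported in $\bar B_{2\ep}(-2e_1)$, which does not meet $\bar B_1$. Given $\ep$ and $A$, Step 1 allows us to choose $\mu\leq\ep$ so small that
$$
\sup_{0\leq t\leq1}\|u(\cdot,t)\|_{L^p(\R^2)}\leq CA\ep^{\frac2p},\qquad
\sup_{0\leq t\leq1}\|u(\cdot,t)\|_{L^\infty(\R^2)}\leq CA
$$
and
$$\big\|\omega(\cdot,\tfrac2A)\big\|_{L^\infty(B_\ep)}\geq c\,\frac A\ep .$$
For the last bound, note that the dipole is centred at the origin at time $2/A$. It is then enough to test the rescaled vorticity against a fixed $\psi\in C^\infty_c(B_1)$ with $\int\psi\curl U\,dx\neq0$.

We let $\ep\to0$. The choice $A=\ep^{-1/p}$ gives (a), and the choice $A=2$ gives (b). \qed

\appendix

\section{Elliptic and interpolation estimates}\label{app.a}

We first recall the interior Schauder estimates for equations in divergence form, see \cite[Chapters 4, 6 and 8]{GT}.

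\begin{lemma}\label{lem.schauder}
Let $v$ and $g$ be smooth and satisfy $\Delta v=\nabla\cdot g$ in a ball $B_r$. Then
\begin{equation}\label{e.schauder1}
r\|\nabla v\|_{L^\infty(B_{r/2})}+r^{\frac32}[\nabla v]_{B_{r/2}}\leq C\big(\|v\|_{L^\infty(B_r)}+r^{\frac32}[g]_{B_r}\big),
\end{equation}
and for every $k\geq0$,
\begin{equation}\label{e.schauder2}
\|v\|_{C^{k+1,\frac12}(B_{r/2})}\leq C(d,k,r)\big(\|v\|_{L^2(B_r)}+\|g\|_{C^{k,\frac12}(B_r)}\big).
\end{equation}
\end{lemma}

Only the seminorm of $g$ appears in \eqref{e.schauder1}, because subtracting a constant from $g$ does not change the equation.

\begin{lemma}
Let $u$ be a smooth vector field with vorticity $\omega$, and let $f$ be a smooth function, both defined in $B_r(z)$. Then
\begin{equation}\label{e.interp1}
|\omega(z)|\leq Cr^{-1}\|u\|_{L^\infty(B_r(z))}+r^{\frac12}[\omega]_{B_r(z)}
\end{equation}
and
\begin{equation}\label{e.interp2}
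|\nabla f(z)|\leq Cr^{-\frac12}[f]_{B_r(z)}+r^{\frac12}[\nabla f]_{B_r(z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_r$ be a standard mollifier supported in $B_r(0)$. We have $|\omega(z)-\omega*\phi_r(z)|\leq r^{1/2}[\omega]_{B_r(z)}$. An integration by parts gives $|\omega*\phi_r(z)|\leq Cr^{-1}\|u\|_{L^\infty(B_r(z))}$. This proves \eqref{e.interp1}. The same argument applied to the gradient of $f-f(z)$ proves \eqref{e.interp2}.
\end{proof}

\end{document}
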